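# Ghost and sub-luminal conditions for Gauss–Bonnet gravity on arbitrary backgrounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the no-ghost and sub-luminal constraints of four-dimensional Gauss–Bonnet gravity with any number of non-minimally coupled scalars, on an arbitrary background, at arbitrary coupling and in the presence of matter. On a Friedmann–Robertson–Walker background they reduce to those of Calcagni, de Carlos and De Felice. In general they force the tidal matrix of every light ray to be semidefinite, with the sign of an effective null energy. For canonical scalars, a constant Planck mass and ordinary matter this implies the null convergence condition, so that Penrose's singularity theorem holds. The constraints also bound the Weyl tensor by the Ricci tensor. In single-field models, every vacuum point with a spacelike scalar gradient, nonzero Weyl curvature and nonzero derivative of the coupling carries a ghost or a superluminal mode. If the Ricci and Gauss–Bonnet couplings are independent functions of the fields, only constant curvature is allowed. Except for the vacuum statement, these results assume that the quartic kinetic term is absent or has the sign it takes for the string dilaton. An exact solution shows that this assumption is needed.

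## 1. Introduction

A scalar field coupled to the Gauss–Bonnet (GB) invariant is among the leading corrections to General Relativity (GR) suggested by string theory, and it keeps the field equations of second order. It also produces solutions that GR forbids: nonsingular universes [2], superaccelerating dark energy [3], black holes with scalar hair [4] and traversable wormholes [5]. Whether such solutions are acceptable depends on how perturbations propagate on them.

Calcagni, de Carlos and De Felice [1], building on [6], answered this question for a flat Friedmann–Robertson–Walker (FRW) background with one scalar. They obtained four stability and two sub-luminal inequalities, and found case by case that most proposed models violate them. They conjectured that fluids leave the inequalities unchanged, and for two scalars they treated only the tensor modes.

The cosmological conditions have since been extended to all Horndeski theories, with and without fluids [7], and analogous ones are known for static spherical solutions [8]. They lead to no-go theorems for nonsingular flat cosmologies [9] and for static spherical wormholes [10]. All these results rely on the symmetry of the background.

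Without symmetry, the theory is known to be well posed at weak coupling [11]. The work closest to ours is that of Reall [12], who showed that the characteristic polynomial of a single-field Horndeski theory on any background is the product of a quadratic and a quartic. The quartic governs the fastest mode and does not factorize in general. In practice one therefore restricts to spherical symmetry [13] or monitors only the quadratic factor [14]. To our knowledge, it has not been determined what the absence of ghosts and superluminal modes implies for the geometry of a general background.

Here we address this problem. We write the constraints as inequalities for $3\times3$ matrices attached to a hyperplane, valid for any background and any number of scalars. On a null hyperplane they force the curvature matrix to be semidefinite. The trace of the same matrix is fixed by the field equations, and this determines its sign. The GB term then cannot defocus light rays that matter would focus, however strong the coupling.

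That stability and sub-luminality can enforce an energy condition was shown by Dubovsky, Grégoire, Nicolis and Rattazzi for a class of first-derivative matter Lagrangians [15]. It is not a general feature of second-order theories, since Galileons can evade it [16]. It is also known that Weyl curvature splits the propagation speeds in GB theories and leads to time advances at weak coupling [17]. Our bounds on the Weyl tensor are exact, pointwise counterparts of that effect.

Section 2 fixes the action. The constraints are derived in Section 3 and turned into conditions on the curvature in Section 4. Section 5 applies them to models in the literature, and Section 6 examines their sufficiency and gives explicit solutions. Section 7 treats independent couplings of several fields, and Section 8 collects the conclusions.

## 2. Setup

We set $8\pi G=1$ and use the signature $(-+++)$ and the curvature conventions of [1].

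### 2.1 Action and equations of motion

For $N$ scalars $\phi^I$ we take

$$
\mathcal S=\int d^4x\sqrt{-g}\Big\{\tfrac12f_1R+f_2\big[\mathcal L_{\rm GB}+a_4(\nabla\phi\cdot\nabla\phi)^2\big]-\tfrac12\omega_{IJ}\nabla\phi^I\!\cdot\!\nabla\phi^J-V+\mathcal L_m\Big\}. \tag{1}
$$

Here $f_1$, $f_2$, $\omega_{IJ}$ and $V$ are smooth functions of the scalars, $a_4$ is a constant, and $\phi\equiv\phi^1$. The matter Lagrangian describes minimally coupled perfect fluids, scalars or gauge fields. For $N=1$ this is the action of [1].

Define the double dual of the Riemann tensor and an effective metric,

$$
P^{\mu\alpha\nu\beta}\equiv\tfrac14\epsilon^{\mu\alpha\rho\sigma}\epsilon^{\nu\beta\lambda\kappa}R_{\rho\sigma\lambda\kappa},\qquad C_{\mu\nu}\equiv f_1g_{\mu\nu}-8\nabla_\mu\nabla_\nu f_2 . \tag{2}
$$

One has $g_{\mu\nu}P^{\mu\alpha\nu\beta}=G^{\alpha\beta}$ and $\mathcal L_{\rm GB}=-P^{\mu\alpha\nu\beta}R_{\mu\alpha\nu\beta}$. The field equations are

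$$
P^{\mu\alpha\nu\beta}C_{\alpha\beta}+(g^{\mu\nu}\Box-\nabla^\mu\nabla^\nu)f_1=T^{\mu\nu}, \tag{3}
$$

$$
\tfrac12f_{1,I}R+f_{2,I}\mathcal L_{\rm GB}+\frac{1}{\sqrt{-g}}\frac{\delta\mathcal S_\phi}{\delta\phi^I}=0. \tag{4}
$$

The action $\mathcal S_\phi$ consists of the kinetic, quartic and potential terms of (1), and $T^{\mu\nu}$ is the stress tensor of these terms and of matter. For a null vector $k$,

$$
T_{kk}=T^{(m)}_{kk}+\omega_{IJ}(k\!\cdot\!\nabla\phi^I)(k\!\cdot\!\nabla\phi^J)-4a_4f_2(\nabla\phi)^2(k\!\cdot\!\nabla\phi)^2 . \tag{5}
$$

### 2.2 Theoretical models

We have three classes in mind:

- *Modulus models*, with $f_1=1$ and $a_4=0$. These include the usual theories of hairy black holes.
- *Ricci-coupled models*, with $a_4=0$ and $f_1$ a linear function of $f_2$.
- *The tree-level dilaton*, with $f_1=-\omega=e^{-\phi}$, $f_2$ a positive multiple of $e^{-\phi}$, and $a_4=-1$.

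All of them satisfy $a_4f_2\le0$.

## 3. Perturbations and no-ghost constraints

### 3.1 Principal part

Fix a point and a covector $\xi\neq0$, and let $\Pi_\xi$ be the hyperplane of vectors annihilated by $\xi$. Choose a basis $e_0,\dots,e_3$ of unit volume with $\xi(e_0)=1$ and $e_a\in\Pi_\xi$ for $a=1,2,3$. Let $\gamma_{ab}$, $C_{ab}$ and $h_{ab}$ be the restrictions to $\Pi_\xi$ of $g_{\mu\nu}$, $C_{\mu\nu}$ and $\delta g_{\mu\nu}$. Pure gauge perturbations $\xi_{(\mu}X_{\nu)}$ restrict to zero, so $h_{ab}$ and $\chi^I\equiv\delta\phi^I$ label the gauge-invariant polarizations of [12].

From now on $C$ denotes the $3\times3$ matrix $C_{ab}$. For symmetric matrices we write

$$
X\cdot Y={\rm tr}\,XY,\qquad (X\times Y)^{ab}=\epsilon^{ace}\epsilon^{bdf}X_{cd}Y_{ef},
$$

where $\epsilon^{abc}$ is the permutation symbol. The product $X\cdot(Y\times Z)$ is totally symmetric. We need two tensors tangent to $\Pi_\xi$,

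$$
A^{ab}\equiv\xi^a\xi^b-\xi^2g^{ab}=\tfrac12(\gamma\times\gamma)^{ab},\qquad B^{ab}\equiv P^{a\alpha b\beta}\xi_\alpha\xi_\beta=\tfrac14\epsilon^{acd}\epsilon^{bef}R_{cdef}. \tag{6}
$$

Linearize the equations, keep only second derivatives, and replace $\partial_\mu\partial_\nu$ by $\xi_\mu\xi_\nu$. Up to its symmetries, the only nonzero components of the perturbed Riemann tensor are then $\delta R_{0a0b}=-\frac12h_{ab}$. Hence

$$
\delta P^{a\alpha b\beta}C_{\alpha\beta}=-\tfrac12(C\times h)^{ab},\qquad \delta R=A\cdot h,\qquad\delta\mathcal L_{\rm GB}=4B\cdot h .
$$

Also $\delta\nabla_\mu\nabla_\nu f_i=\xi_\mu\xi_\nu f_{i,\chi}$, where $f_{i,\chi}\equiv f_{i,I}\chi^I$. The components of (3) with an index $0$ vanish at this order. The remaining equations are

$$
\tfrac12C\times h+M_\chi=0,\qquad Z_{IJ}\chi^J=\tfrac12M_I\cdot h, \tag{7}
$$

with

$$
M_\chi\equiv M_I\chi^I=f_{1,\chi}A+8f_{2,\chi}B, \tag{8}
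$$

$$
Z_\xi(\chi)\equiv Z_{IJ}\chi^I\chi^J=-\xi^2\omega_{IJ}\chi^I\chi^J+4a_4f_2\big[(\nabla\phi)^2\xi^2+2(\xi\!\cdot\!\nabla\phi)^2\big](\chi^1)^2. \tag{9}
$$

Equations (7) are the stationarity conditions of the quadratic form

$$
W_\xi(h,\chi)=Z_\xi(\chi)-M_\chi\cdot h-\tfrac14\,h\cdot(C\times h). \tag{10}
$$

For $\xi=dt$, the part of the second-order Lagrangian that is quadratic in velocities is $\frac12W_\xi(\dot h,\dot\chi)$.

Matter does not alter (7). Its stress tensor contains no second derivatives of any field, and its equations contain no second derivatives of $g_{\mu\nu}$ or $\phi^I$. (Fluid densities and velocities count here as first derivatives of the comoving coordinates.) The principal symbol is therefore block diagonal, and matter enters only through the background. This is the conjecture of [1], already confirmed on FRW in [7].

### 3.2 No-ghost constraints

Let $\xi=n$ be timelike. In a basis where $C={\rm diag}(c_1,c_2,c_3)$,

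$$
-\tfrac14h\cdot(C\times h)=\tfrac12\big[c_1(h_{23}^2-h_{22}h_{33})+c_2(h_{13}^2-h_{11}h_{33})+c_3(h_{12}^2-h_{11}h_{22})\big]. \tag{11}
$$

In GR with canonical scalars, $W_n$ has $5+N$ positive directions and a single negative one, the conformal mode. We call a background *ghost free* for the observer $n$ if $W_n$ has this signature, $(5+N,1)$.

This is the usual notion. Consider a mode with spatial wave covector $p$. The shift enters the kinetic term by adding to $\dot h$ an element of the three-dimensional space $\mathcal V=\{p\otimes\beta+\beta\otimes p\}$. The lapse imposes $(\frac12C\times h+M_\chi)^{ab}p_ap_b=0$. This says that $(h,\chi)$ is $W$-orthogonal to the vector $v=(p\otimes p,0)$, which is itself orthogonal to all of $\mathcal V$. The kinetic matrix of the $2+N$ propagating modes is thus the form induced by $W_n$ on $\mathcal V^\perp/v$.

Take $p$ along the third axis. If $C>0$, Eq. (11) shows that the reduction removes three positive directions and one negative direction. The kinetic matrix is then positive exactly when the signature is $(5+N,1)$. If $C$ is nondegenerate but not positive, the polarizations with $\chi=0$ have the kinetic term $\frac12c_3(h_{12}^2+c_2h_{11}^2/c_1)$. This fails to be positive for some choice of the third axis, so there is a ghost.

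We now make the condition explicit. A form of signature $(5+N,1)$ cannot be non-positive on a two-dimensional subspace. On the subspace spanned by $h_{23}$ and $h_{33}$ it equals $\frac12c_1h_{23}^2$, so $c_1>0$. Likewise $c_2,c_3>0$.

For $C>0$ the form (11) has signature $(5,1)$, and we can eliminate $h$. With $\hat h=C^{-1/2}hC^{-1/2}$ and $\hat M=C^{1/2}M_\chi C^{1/2}$, the first of Eqs. (7) and its solution are

$$
\det C\,({\rm tr}\,\hat h\;\mathbb 1-\hat h)=-2\hat M,\qquad \hat h=\frac{2\hat M-{\rm tr}\,\hat M\;\mathbb 1}{\det C}.
$$

Substituting in (10) leaves

$$
S_\xi(\chi)=Z_\xi(\chi)+\frac{\Delta(M_\chi)}{2\det C},\qquad \Delta(M)\equiv({\rm tr}\,CM)^2-2\,{\rm tr}(CM)^2, \tag{12}
$$

where ${\rm tr}(CM)^2$ means ${\rm tr}(CMCM)$. The background is therefore ghost free for $n$ if, and only if,

$$
{\rm TT:}\quad C>0\ \text{ on }\Pi_n,\qquad\qquad{\rm SC:}\quad S_n(\chi)>0\ \text{ for all }\chi\ne0. \tag{13}
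$$

### 3.3 Sub-luminal constraints

A covector $\xi$ is characteristic if $W_\xi$ is degenerate. Propagation is *sub-luminal* if no timelike covector is characteristic, that is, if no phase velocity exceeds that of light. Luminal modes are allowed.

We call a point *admissible* if propagation there is sub-luminal and the background is ghost free for some observer. At any other point there is a superluminal mode or a ghost, where a vanishing kinetic term counts as a ghost. We do not require the absence of gradient instabilities, so the necessary conditions below also hold under that stronger requirement.

The timelike covectors form a connected set up to sign. The signature of $W_\xi$ can change only where the form degenerates. A point is thus admissible exactly when (13) holds for every observer. Since each spacelike vector lies in some spacelike hyperplane, admissibility is equivalent to

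$$
\begin{aligned}
{\rm SL1:}&\quad C_{\mu\nu}X^\mu X^\nu>0&&\text{for every spacelike }X,\\
{\rm SL2:}&\quad 2\det C\;Z_\xi(\chi)+\Delta(M_\chi)>0&&\text{for every timelike }\xi\text{ and every }\chi\neq0.
\end{aligned}\tag{14}
$$

For $N=1$, Eqs. (11) and (12) give $\det W_\xi\propto\det C\cdot\mathcal Q(\xi)$, where

$$
\mathcal Q\equiv2\det C\;Z+\Delta(M).
$$

These are the quadratic and quartic factors of [12].

### 3.4 The cosmological case

On FRW with spatial curvature $K$, let $Q_1=f_1+8\ddot f_2$, $Q_2=f_1+8H\dot f_2$ and $s_{\rm TT}=Q_1/Q_2$. For a wave of frequency $\Omega$ and physical wavenumber $p$, take $e_1,e_2$ transverse and $e_3=p\,u+\Omega\,\hat z$. Here $u$ is the comoving velocity and $\hat z$ the direction of propagation. Then

$$
C=Q_2\,{\rm diag}(1,1,\Omega^2-s_{\rm TT}p^2),\qquad M_\chi={\rm diag}(m_\perp,m_\perp,m),
$$

$$
m=f_{1,\chi}+8f_{2,\chi}\Big(H^2+\frac K{a^2}\Big),\qquad m_\perp=m(\Omega^2-p^2)-8f_{2,\chi}\Big(\dot H-\frac K{a^2}\Big)p^2 .
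$$

For one field and $\chi=1$, Eq. (12) becomes $S=q(\Omega^2-s_{\rm SC}p^2)$, with

$$
q=\omega+12a_4f_2\dot\phi^2+\frac{3m^2}{2Q_2},
$$

$$
q(1-s_{\rm SC})=8a_4f_2\dot\phi^2-\frac{m}{2Q_2}\Big[m(1-s_{\rm TT})+32f_{2,\phi}\Big(\dot H-\frac K{a^2}\Big)\Big]. \tag{15}
$$

For $K=0$ these are the expressions of [1], up to the normalization of $q$. Conditions (13) become $Q_2>0$ and $q>0$, and (14) adds $s_{\rm TT}\le1$ and $s_{\rm SC}\le1$. The remaining two inequalities of [1] express gradient stability and are recovered in Section 6.1.

## 4. Constraints on the curvature

### 4.1 The null limit

Let $\xi=k$ be null. Choose $e_3=k$ and let $e_1,e_2$ be orthonormal, so that $\gamma={\rm diag}(1,1,0)$ and $A=k\otimes k={\rm diag}(0,0,1)$.

The *tidal matrix* of the light ray is

$$
E_{ij}=R(e_i,k,e_j,k),\qquad i,j=1,2.
$$

It is unchanged when multiples of $k$ are added to the $e_i$. Its eigenvalues are $\frac12R_{kk}\pm|\Psi_0|$, where $\Psi_0$ is the Newman–Penrose component of the Weyl tensor along $k$. By (6),

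$$
B^{11}=E_{22},\qquad B^{22}=E_{11},\qquad B^{12}=-E_{12}. \tag{16}
$$

Equation (9) gives $Z_k(\chi)=8a_4f_2(k\!\cdot\!\nabla\phi)^2(\chi^1)^2$. Consider an admissible point and a null direction for which

$$
a_4f_2\,(k\!\cdot\!\nabla\phi)^2\le0, \tag{17}
$$

so that $Z_k\le0$. Letting $\xi\to k$ in (14), we find $C\geq0$ on $\Pi_k$ and

$$
\Delta(M_\chi)\ge0 . \tag{18}
$$

The central fact is that *$M_\chi(k)$ is semidefinite for every $\chi$.* Since $C$ may be singular on $\Pi_k$, we prove this from the signature of $W$ and not from (18).

Suppose that $M=M_\chi(k)$ is indefinite. Then there are covectors $p,\beta$ with $M(p,p)=0$ and $M(p,\beta)\ne0$. Choose the basis $e_a$ continuously for $\xi$ near $k$. By the implicit function theorem there is $p_\xi\to p$ on which $M_\chi(\xi)$ vanishes as a quadratic form. For real $s$ define

$$
v=(p_\xi\otimes p_\xi,\,0),\qquad w=\big(s\,(p_\xi\otimes\beta+\beta\otimes p_\xi),\,\chi\big).
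$$

The cross product of $p_\xi\otimes p_\xi$ with either $h$-component vanishes. Hence $v$ is null for $W_\xi$ and $w$ is orthogonal to $v$.

For timelike $\xi$ the signature is $(5+N,1)$, and in this signature a vector orthogonal to a nonzero null vector has non-negative norm. Thus $W_\xi(w)\ge0$. In the limit $\xi\to k$ we obtain

$$
Z_k(\chi)-2s\,M(p,\beta)+O(s^2)\ge0\qquad\text{for all }s .
$$

As $Z_k(\chi)\le0$, this fails for small $s$ with the sign of $M(p,\beta)$. The claim follows.

### 4.2 Focusing of light rays

Assume that at the point considered

$$
f_{2,I}\neq0\ \text{ for some }I,\qquad f_{1,I}=\lambda f_{2,I}\ \text{ for some number }\lambda. \tag{19}
$$

Given the first condition, the second is automatic for one field or for constant $f_1$. Section 7 treats the case in which it fails. Now

$$
M_\chi=8f_{2,\chi}\tilde B,\qquad\tilde B\equiv B+\frac\lambda8A .
$$

So $\tilde B$ is semidefinite and $\Delta(\tilde B)\ge0$. Its upper $2\times2$ block is still given by (16).

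Contracting Eq. (3) with $k_\mu k_\nu$ gives

$$
{\rm tr}\,CB-k^\mu k^\nu\nabla_\mu\nabla_\nu f_1=T_{kk}.
$$

By (19) and (2),

$$
\nabla_\mu\nabla_\nu f_1=\lambda\nabla_\mu\nabla_\nu f_2+(f_{1,IJ}-\lambda f_{2,IJ})\nabla_\mu\phi^I\nabla_\nu\phi^J,\qquad -8k^\mu k^\nu\nabla_\mu\nabla_\nu f_2={\rm tr}\,CA .
$$

Therefore

$$
{\rm tr}\,C\tilde B=\tau(k),\qquad\tau(k)\equiv T_{kk}+(f_{1,IJ}-\lambda f_{2,IJ})(k\!\cdot\!\nabla\phi^I)(k\!\cdot\!\nabla\phi^J). \tag{20}
$$

We call $\tau$ the effective null energy. It contains no curvature and no second derivatives of the fields. It equals $T_{kk}$ in all the models of Section 2.2.

Since $C\ge0$, the semidefinite matrix $\tilde B$ has the sign of $\tau$ whenever $\tau\neq0$. If $\tau=0$, write $\tilde B=\pm\sum_rX_r\otimes X_r$ with $X_r\in\Pi_k$. Then $C(X_r,X_r)=0$ for each $r$. Every vector of $\Pi_k$ not parallel to $k$ is spacelike, so SL1 forces $X_r\propto k$, and $E=0$.

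The size of $E$ is controlled as well. If $C(k,k)>0$, add multiples of $k$ to the $e_i$ so that $C(e_i,k)=0$. If $C(k,k)=0$, this already holds because $C\geq0$. After a rotation $C={\rm diag}(c_1,c_2,c_3)$, with $c_1,c_2>0$ and $c_3\ge0$. Set

$$
\sigma=c_1E_{22}+c_2E_{11},\qquad\eta=c_3\tilde B^{33}.
$$

Then $\tau=\sigma+\eta$ and

$$
\Delta(\tilde B)=\eta(2\sigma-\eta)-(c_1E_{22}-c_2E_{11})^2-4c_1c_2E_{12}^2-4c_3\sum_ic_i(\tilde B^{i3})^2 . \tag{21}
$$

The inequality $\Delta\ge0$ puts $\eta$ between $0$ and $2\sigma$, and hence $\sigma$ between $\tau/3$ and $\tau$. Let $c_-$ and $c_+$ be the smaller and the larger of $c_1,c_2$. Since $E$ is semidefinite, $c_-|R_{kk}|\le|\sigma|\le c_+|R_{kk}|$. We have proved our main result.

**Focusing theorem.** *At an admissible point where (19) holds, let $k$ be a null vector satisfying (17). The tidal matrix $E(k)$ is positive semidefinite if $\tau(k)>0$, negative semidefinite if $\tau(k)<0$, and zero if $\tau(k)=0$. Moreover,*

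$$
|\Psi_0|\le\tfrac12|R_{kk}|,\qquad\frac{|\tau|}{3c_+}\le|R_{kk}|\le\frac{|\tau|}{c_-}. \tag{22}
$$

No symmetry, energy condition or weak-coupling expansion has been used.

### 4.3 Weyl curvature near the GR limit

The bound on $\Psi_0$ becomes stronger when the cone of $C_{\mu\nu}$ is close to the light cone. For any $c>0$, let $\delta$ be the operator norm of $C/c-\gamma$ in a basis $(e_1,e_2,k)$ as above. On FRW, with $c=Q_2$ and $k=u+\hat z$, one has $\delta=1-s_{\rm TT}$.

The bilinear form $b(X,Y)={\rm tr}X\,{\rm tr}Y-2\,{\rm tr}XY$ on $3\times3$ matrices has eigenvalues $1$ and $\pm2$. Hence $|b(X,Y)|\le2\|X\|\|Y\|$ in the Frobenius norm. Put $X=\gamma\tilde B$ and $Y=(C/c-\gamma)\tilde B$. Then

$$
\|X\|\le\|\tilde B\|,\qquad\|Y\|\le\delta\|\tilde B\|,\qquad b(X,X)=-4|\Psi_0|^2 .
$$

Equation (18) reads $b(X+Y,X+Y)\ge0$, which gives

$$
|\Psi_0|^2\le\delta\Big(1+\frac\delta2\Big)\|\tilde B\|^2. \tag{23}
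$$

For constant $f_1$, the entries of $\tilde B$ are components of the Riemann tensor. An admissible background with $\delta\ll1$ must then be nearly conformally flat.

## 5. Ghost conditions for models in the literature

### 5.1 Modulus scenarios and singularities

Consider a modulus or Ricci-coupled model with $\omega_{IJ}\ge0$ and with matter obeying the null energy condition. Then $\tau\ge0$ by (5), and the focusing theorem gives $R_{kk}\geq0$ at every admissible point where $f_{2,I}\neq0$.

In an open admissible region the last restriction can be removed. A point with $f_{2,I}=0$ may be a limit of points with $f_{2,I}\ne0$, and continuity then applies. Otherwise $f_1$ and $f_2$ are constant near it. In that case SL1 gives $f_1>0$, and (3) reduces to Einstein's equation. Thus

$$
R_{\mu\nu}k^\mu k^\nu\ge0\quad\text{for all null }k,\text{ throughout any open admissible region.} \tag{24}
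$$

Penrose's theorem [18] states that a spacetime with a noncompact Cauchy surface, a closed trapped surface and the property (24) is null geodesically incomplete. It follows that *in these models, for any number of fields and any $f_2$ and $V$, a solution that evades Penrose's theorem has a ghost or a superluminal mode.*

On FRW, Eq. (22) sharpens (24) to

$$
\tfrac13\tau\le-2Q_2\Big(\dot H-\frac K{a^2}\Big)\le\tau,\qquad\tau=\rho_m+p_m+\omega_{IJ}\dot\phi^I\dot\phi^J . \tag{25}
$$

A flat or open universe can therefore neither bounce nor superaccelerate. The nonsingular flat solutions of [2] fail whenever $\dot H>0$. A de Sitter phase with a rolling canonical field is excluded too, because $\dot H=K/a^2$ requires $\tau=0$.

This complements the theorems of [9]. Those do not use sub-luminality, but they assume homogeneity and conditions on the whole history of the universe. Equation (24) is local and needs no symmetry.

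### 5.2 The phantom modulus and the dilaton

On FRW one has $\tilde B^{33}=H^2+K/a^2+\lambda/8$. Where this is positive, $\tilde B$ must be positive semidefinite, and so $\tau\ge0$.

For the phantom version of the model of [3], $\lambda=0$ and $\omega=-1$. An expanding flat universe is then admissible only if $\dot\phi^2\le\rho_m+p_m$.

For the dilaton $\lambda=f_1/f_2>0$, so a flat or closed universe requires

$$
(f_1+4f_2\dot\phi^2)\,\dot\phi^2\le\rho_m+p_m . \tag{26}
$$

Without matter, a rolling dilaton is therefore never admissible on these backgrounds, whatever its potential.

This includes the low-curvature logarithmic solution, which [1] lists as sub-luminal after neglecting $f_2$. The exclusion can be checked directly. For that solution $f_2\propto t^{1-\sqrt3}$ and $H=1/(\sqrt3\,t)$, so $\ddot f_2-H\dot f_2>0$. Hence $s_{\rm TT}$ exceeds one, though by an amount that decays with time.

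### 5.3 Black holes, stars and wormholes

Take a single field, with arbitrary $f_1$, $\omega$, $V$ and $a_4$. Consider an admissible point where matter is absent, $f_{2,\phi}\ne0$, and $\nabla\phi$ is spacelike or zero.

There is at least a circle of null directions with $k\cdot\nabla\phi=0$. For each of them (17) holds and $\tau(k)=0$. The focusing theorem gives $\Psi_0(k)=0$, so each is a principal null direction of the Weyl tensor. A nonzero Weyl tensor has at most four such directions. Hence the Weyl tensor vanishes.

We conclude that *there is a ghost or a superluminal mode at every vacuum point where $\nabla\phi$ is spacelike or zero and neither $f_{2,\phi}$ nor the Weyl tensor vanishes.*

The gradient is spacelike or zero whenever $\phi$ is invariant under a Killing vector that is timelike at the point. For rotating solutions one may use any constant combination of the two Killing vectors. The result thus applies to the exteriors of stationary hairy black holes [4], of scalarized stars and of wormholes [5], for any nonzero coupling.

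## 6. Towards admissible solutions

### 6.1 Gradient stability and sufficiency

Let $N=1$, and suppose the background is ghost free for $n$. Write $\xi=\Omega n+p$. Gradient stability means that all the roots $\Omega$ of $\det C\cdot\mathcal Q$ are real for every real $p$.

For large $|\Omega|$ we have $C>0$ and $\mathcal Q>0$. At the largest and smallest real roots of $\det C$, the matrix $C$ is semidefinite and singular. In a basis with $C={\rm diag}(c_1,c_2,0)$,

$$
\mathcal Q=-(c_1M^{11}-c_2M^{22})^2-4c_1c_2(M^{12})^2\le0 . \tag{27}
$$

This gives a simple sufficient test. Suppose there is a vector $u$ with $n(u)=1$ such that

$$
\det C<0\quad\text{and}\quad\mathcal Q>0\qquad\text{at every }\xi=p\neq0\text{ with }p(u)=0 .
$$

Then $\det C$ has one positive and one negative root. By (27), $\mathcal Q$ has two of each, counted with multiplicity. On FRW with comoving $u$, the test is $Q_1>0$ and $s_{\rm SC}>0$, the remaining two conditions of [1].

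We can now show that little was lost in passing to null covectors. *Suppose the background is ghost free for $n$ and gradient stable. If $C>0$ on $\Pi_k$ and $\mathcal Q(k)>0$ for every null $k$, the point is admissible.* For $a_4=0$ the second hypothesis is just the strict form of (18).

To prove this, take $n$ of unit norm and $p$ orthogonal to it. Every spacelike vector lies in some $\Pi_k$, so SL1 holds and $\det C>0$ for $|\Omega|\ge|p|$.

The roots of $\mathcal Q$ are real, continuous in $p$, and never equal to $\pm|p|$. The number $r$ of roots above $|p|$ is thus independent of the direction of $p$. By the symmetry $\xi\to-\xi$, there are also $r$ roots below $-|p|$. The number $r$ is even, because $\mathcal Q>0$ both at $\Omega=|p|$ and at infinity.

If $r\ne0$, then $r=2$ and $\mathcal Q>0$ on the whole interval $|\Omega|\le|p|$. But this interval contains the roots of $\det C$, which contradicts (27). Hence $r=0$, and SL2 holds.

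### 6.2 An admissible example and its fragility

Admissible solutions with a large GB term exist. Take $f_1=\omega=1$, $a_4=0$ and no matter. A flat solution of the scaling type found in [3] is

$$
a=t^2,\qquad\phi=\sqrt{10}\,\ln t,\qquad f_2=\tfrac1{32}e^{2\phi/\sqrt{10}},\qquad V=19\,e^{-2\phi/\sqrt{10}} .
$$

It has $Q_2=2$, $q>0$, $s_{\rm TT}=3/4$ and $s_{\rm SC}=45/52$ at all times. The inequalities are strict. Any background whose fields are close enough to these at a point, together with two derivatives, is therefore admissible there.

The tolerance to inhomogeneity is small, however, when the GB term is small. In the viable dark energy model of [1], the speeds differ from unity by at most one part in $10^7$. With $\delta\lesssim10^{-7}$, Eq. (23) allows a Weyl curvature of only a few parts in $10^4$ of the total curvature. Such a model can pass every test on FRW, but it cannot remain admissible, with so small a $\delta$, in regions where tidal fields are comparable to the local density.

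### 6.3 The sign of the quartic term

For $a_4f_2>0$, the null limit of SL2 gives only

$$
\Delta(M_\chi)\ge-16\,a_4f_2\,(k\!\cdot\!\nabla\phi)^2(\chi^1)^2\det C,
$$

and the focusing theorem can fail. With $f_1=\omega=1$, $a_4=-16/9$ and no matter, the field equations are solved for $t<0$ by the flat universe

$$
a=(-t)^{-10},\qquad\phi=\sqrt{30}\,\ln(-t),\qquad f_2=-\tfrac1{160}e^{2\phi/\sqrt{30}},\qquad V=555\,e^{-2\phi/\sqrt{30}} .
$$

Equation (15) gives $q\dot\phi^2=225/t^2$ and $s_{\rm SC}=3/4$, while $Q_2=2$ and $s_{\rm TT}=9/20$. The solution is admissible and gradient stable, and $\tau=70/t^2>0$. Nevertheless $\dot H=10/t^2>0$. Condition (17) therefore cannot be dropped.

## 7. Several scalar fields

Suppose first that (19) holds, with $a_4=0$ and $\omega_{IJ}>0$. Choose an $\omega$-orthonormal basis of field space whose first vector lies along the gradient of $f_2$. Then $M_\chi$ vanishes for the other $N-1$ directions, which give exactly luminal modes. The remaining direction obeys the single-field constraints, with $\omega=1$ and $f_{2,\phi}^2$ replaced by $\omega^{IJ}f_{2,I}f_{2,J}$. This supplies the scalar conditions for the two-field model of [1].

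The situation is different when the gradients $f_{1,I}$ and $f_{2,I}$ are linearly independent. Let the point be admissible, with $a_4f_2\le0$. By (8), $M_\chi(k)$ ranges over all linear combinations of $A$ and $B$. By Section 4.1, all of these are semidefinite.

Since $A={\rm diag}(0,0,1)$, there is a number $s$ for which the diagonal entries of $B+sA$ sum to zero. A semidefinite matrix with this property vanishes. By (16), $E(k)=0$ for every null $k$. The Weyl tensor and the trace-free Ricci tensor therefore both vanish. In addition, (18) requires $\Delta(A)=-C(k,k)^2\ge0$ for every null $k$, so $C_{\mu\nu}\propto g_{\mu\nu}$.

Thus *when $f_1$ and $f_2$ have independent gradients and $a_4f_2\le0$, the Riemann tensor at any admissible point is that of a space of constant curvature.* A connected admissible region is then locally Minkowski, de Sitter or anti-de Sitter.

This covers a string-frame dilaton together with a modulus that contributes to $f_2$ but not to $f_1$. It excludes every FRW epoch with $\dot H\neq K/a^2$ in such a model. Superluminality caused by an extra scalar has also been found in beyond-Horndeski cosmologies [19], where it arises from kinetic mixing with a rolling, minimally coupled field.

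## 8. Discussion and conclusions

Our constraints concern the highest-derivative terms of the equations and say nothing about tachyonic instabilities. We have also followed [1] in measuring speeds against the light cone of the metric to which matter couples. A mode outside this cone need not lead to a causal paradox [20]. If (1) is regarded as an effective theory, the excess speed may be too small to resolve below the cutoff [12].

The results can accordingly be read in two ways. If sub-luminality is required, they exclude most of the solutions for which GB models are studied. If it is not required, they show that ghost-free solutions of those kinds necessarily contain faster-than-light modes.

In summary:

- Equations (13) and (14) are necessary and sufficient no-ghost and sub-luminal conditions on any background, for any number of scalars and with minimally coupled matter.
- For $a_4f_2\le0$ they make every null tidal matrix semidefinite, with the sign of the effective null energy, and they imply the bounds (22) and (23).
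- In modulus and Ricci-coupled models with canonical scalars and ordinary matter, they imply the null convergence condition. The GB term cannot then circumvent Penrose's theorem.
- In single-field models, a vacuum region with a spacelike scalar gradient and $f_{2,\phi}\ne0$ satisfies them only if it is conformally flat.
- For $a_4f_2\le0$, independent Ricci and GB couplings leave only backgrounds of constant curvature.

The case $a_4f_2>0$ escapes the focusing theorem, although not the result on vacuum regions. Whether it allows a complete nonsingular solution that is admissible everywhere is not settled here.
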